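# Sharp bounds for the slowdown of the geodesic-biased random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the largest expected hitting time of the geodesic-biased random walk on an $n$-vertex graph is $\Theta((27/5)^{n/9})$. With a single excited vertex it is $\exp(\Theta(n^{2/5}))$. More generally, we find the order of its logarithm for every number $k$ of excitations and every maximum degree $\Delta$. For fixed $k$ and $\Delta$, the largest expected hitting time is $\Theta(n^2(n/\log^2 n)^{k(\Delta-1)})$. This settles both problems posed by Beliayeu, Chmel, Narayanan and Petr.

## 1. Introduction

Let $G$ be a finite connected simple graph with a target vertex $b$, and let $d(v)$ be the distance from $v$ to $b$. Fix a set $X\subseteq V(G)\setminus\{b\}$ of *excited* vertices. For each $x\in X$ fix a neighbour $f(x)$ with $d(f(x))=d(x)-1$. The *geodesic-biased walk* moves from $x\in X$ to $f(x)$, and from any other vertex to a uniformly random neighbour. Write $\tau_v$ for the hitting time of $v$.

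Let $H(n,k,\Delta)$ be the maximum of $\mathbb E_a\tau_b$ over all such systems with at most $n$ vertices, $|X|\le k$ and maximum degree at most $\Delta$, and over all starting vertices $a$. Let $H(n)=H(n,n,n)$.

### Previous results

Beliayeu, Chmel, Narayanan and Petr [1] proved that, for infinitely many $n$,
$$H(n,1,n)=\Omega\big(e^{n^{1/4}\log n/100}\big),\qquad H(n,O(\sqrt n),3)=\Omega\big(e^{n^{1/4}/100}\big).$$
They noted the upper bound $H(n)\le e^{n\log n}$ and asked two questions. What is the true order of $H(n)$? Is $H(n,k,\Delta)$ polynomially bounded for fixed $k$ and $\Delta$? I know of no later improvement of these bounds. Related work on faulty advice [2] and on steering at random times [3] concerns different models.

### New results

**Theorem 1.** $H(n)=\Theta\big((27/5)^{n/9}\big)$.

**Theorem 2.** For all $n\ge3$, $1\le k\le n$ and $\Delta\ge3$, with absolute implied constants,
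$$\log H(n,k,\Delta)=\Theta\Big(k\Delta\,\log\Big(1+\frac{(n/k)^{2/5}}{\Delta}\Big)\Big).$$

**Theorem 3.** For fixed $k\ge1$ and $\Delta\ge3$,
$$H(n,k,\Delta)=\Theta\Big(n^2\Big(\frac{n}{\log^2n}\Big)^{k(\Delta-1)}\Big).$$

Theorems 1 and 3 answer the two questions. Theorem 2 replaces both theorems of [1] by bounds whose exponents have the optimal order:
$$H(n,1,n)=e^{\Theta(n^{2/5})},\qquad H(n,\lceil\sqrt n\rceil,3)=e^{\Theta(\sqrt n\log n)}.$$
It also gives $H(n,n,3)=e^{\Theta(n)}$.

The example for Theorem 1 uses the freedom to choose $f$. In the examples for Theorems 2 and 3, every excited vertex has a unique shortest path to $b$.

The idea of joining a geodesic to an excited vertex by long detours comes from [1]. We also use basic electrical network theory and the standard decomposition of a current into random paths; see [4].

Throughout, *harmonic at $v$* means equal to the average over all neighbours of $v$. The letter $C$ denotes positive constants, which are absolute except in the proof of Theorem 3.

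## 2. Lower bounds

### 2.1 Chaining gadgets

A *gadget* is a connected graph with terminals $p\ne q$ and a set $Y$ of excited non-terminal vertices. Each $x\in Y$ is adjacent to $p$, has $f(x)=p$, and satisfies $\operatorname{dist}(x,q)=\operatorname{dist}(p,q)+1$.

The *potential* of a gadget is the function $\phi\ge0$ that is $0$ on $Y\cup\{p\}$, is $1$ at $q$, and is harmonic elsewhere. Put
$$I_p=\sum_{v\sim p}\phi(v),\qquad I_q=\sum_{v\sim q}(1-\phi(v)).$$
A shortest $p$–$q$ path avoids $Y$, so $I_p>0$. The *gain* of the gadget is $I_q/I_p$.

**Lemma 4.** Take a sequence of gadgets whose gains have product $\Gamma$, and identify the terminal $q$ of each with the terminal $p$ of the next. Join a new vertex $a$ to the first $p$, and the last $q$ to a new vertex $b$, by paths of length $t\ge1$. Then $\mathbb E_a\tau_b\ge t^2\Gamma$.

*Proof.* The terminals are cut vertices, so $f$ does point along shortest paths to $b$. Let $z$ be one of the first $t$ vertices of the initial path. Define a function $F$ as follows.

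- From $a$ to $z$ it is $0$. It then increases by $1$ per edge up to the first gadget.
- On each gadget it is $F(p)+\alpha\phi$, where $\alpha I_p$ is the product of the gains of the earlier gadgets.
- On the final path it increases by $\Gamma$ per edge.

The currents match at the terminals, so $F$ is harmonic at all unexcited vertices other than $z$ and $b$. Also $F(x)=F(f(x))$ for excited $x$. Hence $\mathbb P_v(\tau_b<\tau_z)=F(v)/F(b)$, where $F(b)\ge t\Gamma$.

So the walk from $z$ reaches $b$ before returning to $z$ with probability at most $1/(t\Gamma)$. The walk from $a$ must visit $z$, so it visits $z$ at least $t\Gamma$ times in expectation. Sum over $z$. ∎

When $t=1$, starting at an excited vertex of the first gadget gives the same expectation as starting at $a$. So for $k=1$ our lower bound in Theorem 2 also holds for the walk started at the excited vertex, as in [1].

### 2.2 The lower bound in Theorem 1

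Take vertices $p,q,u,w,y_1,\dots,y_4$ and excited vertices $x_1,x_2$. The edges are
$$qu,\quad qw,\quad up,\quad uy_i,\quad wy_i,\quad x_jy_i,\quad x_jp\qquad(1\le i\le4,\ 1\le j\le2).$$
Here $\operatorname{dist}(p,q)=2$ and $\operatorname{dist}(x_j,q)=3$, so this is a gadget.

The function $76\phi$ takes the values $11,20,24,76$ at $y_i,u,w,q$ respectively, since
$$4\cdot11=20+24,\qquad 6\cdot20=5\cdot24=44+76.$$
The gain is therefore $(56+52)/20=27/5$. Chaining $j$ copies with $t=1$ uses $9j+3$ vertices and gives $\mathbb E_a\tau_b\ge(27/5)^j$.

### 2.3 The lower bound in Theorem 2

An *$L$-cable* is a connected graph with two ends of degree $1$ at distance at least $L+2$. Attached to a network by its ends, it acts as a single resistor. We use two kinds.

**Sparse cables.** Let $1\le y\le L$, and choose $2^i\in[L/y,2L/y)$. Take two complete binary trees with $2^i$ leaves each, join corresponding leaves by paths of length $L$, and add a pendant edge at each root. This cable has maximum degree at most $3$ and $O(L^2/y)$ vertices. Its resistance is at most $4+L/2^i\le5y$.

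**Dense cables.** Let $w=\lceil\sqrt L\rceil$. Take layers of sizes $1,1,w,\dots,w,1,1$, with $L$ layers of size $w$, and join consecutive layers completely. This cable has maximum degree at most $2w$ and $O(L^{3/2})$ vertices. Its resistance is $2+2/w+(L-1)/w^2\le5$.

For integers $j,s\ge1$ let $L=js+1$. The *$(j,s)$-comb* consists of a path $p=v_0,\dots,v_L=q$, one excited vertex $x$ adjacent to $p$, and $L$-cables of resistance at most $5$ joining $x$ to each of $v_s,v_{2s},\dots,v_{js}$. The cables are all sparse with $y=1$, or all dense. The path $x,v_0,\dots,v_L$ is shorter than any cable, so the comb is a gadget. Its terminals have degrees $2$ and $1$, so they have degree at most $3$ after chaining.

Let $I_i=\phi(v_{is+1})-\phi(v_{is})$, so that $I_0=I_p$ and $I_j=I_q$. Since $\phi\ge0$, we have $\phi(v_{is})\ge sI_{i-1}$. Hence
$$I_i\ge I_{i-1}+\phi(v_{is})/5\ge(1+s/5)I_{i-1},$$
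and the gain is at least $(1+s/5)^j$.

Put $N=n/k$ and $\Psi=k\Delta\log(1+N^{2/5}/\Delta)$. Let $N_0$ be a large constant. In each of three cases we apply Lemma 4 with $t=1$ to get $\log H=\Omega(\Psi)$.

*Case 1: $N\le N_0$.* Here we use $\Psi\le kN^{2/5}\le n$. Chain $\lfloor cn\rfloor$ sparse $(1,1)$-combs, where $c\le1/N_0$ is a small constant. Together with the trivial bound $H\ge2$, this gives $\log H=\Omega(n)$.

*Case 2: $N>N_0$ and $\Delta\le N^{3/10}$.* Use $k$ sparse combs with $j=\Delta-1$ and $s=\lfloor N^{1/30}\rfloor$. Each has $O(j^3s^2)=O(N^{29/30})$ vertices, which is at most $N/2$. The logarithm of each gain is $\Omega(\Delta\log N)=\Omega(\Psi/k)$.

*Case 3: $N>N_0$ and $\Delta>N^{3/10}$.* Let $U=\min(\Delta,N^{2/5})$. Use $k$ dense combs with $j=\lfloor\varepsilon U\rfloor$ and $s=\lceil N^{2/5}/U\rceil$, where the small constant $\varepsilon$ is chosen before $N_0$. Then $L\le3N^{2/5}$. Each comb has $O(jL^{3/2})=O(\varepsilon N)$ vertices, which is at most $N/2$. Its degrees are at most $\max(j+1,O(N^{1/5}))\le\Delta$. The logarithm of each gain is $\Omega(U\log(1+N^{2/5}/U))=\Omega(\Psi/k)$.

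### 2.4 The lower bound in Theorem 3

Now many cables will share one edge at $x$. Let $n$ be large and let $\varepsilon=\varepsilon(k,\Delta)>0$ be small. Set
$$T=\lceil\log_{6/5}(5n)\rceil+1,\qquad s=\lfloor\varepsilon n/T^3\rfloor,\qquad L=2(\Delta-1)Ts+1 .$$
Take a path $p=v_0,\dots,v_L=q$, called the spine, and an excited vertex $x$ adjacent to $p$. For each $j=0,\dots,\Delta-2$ add a *stage*, as follows. Put $y_i=v_{(2j+1)Ts+is}$ for $1\le i\le T$. Add a path $c_1,\dots,c_T,c_{T+1}=x$ with $T$ new vertices. Join each $y_i$ to $c_i$ by a copy of the sparse $L$-cable with $y=s$, whose resistance is $\rho\le5s$.

As before, this is a gadget. The vertex $x$ has degree $\Delta$, and all other degrees are at most $3$, even after chaining. There are $O(T^3s)$ vertices, which is at most $n/(2k)$ for small $\varepsilon$.

Consider one stage, and suppose the spine carries current $I>0$ from $y_1$ towards $p$. Since $\phi\ge0$, we have $\phi(y_1)\ge TsI$. Put $J_0=0$ and $J_i=\phi(c_i)-\phi(c_{i+1})$. The $i$th cable carries current $J_i-J_{i-1}$, and the spine just beyond $y_i$ carries $I+J_i$. Ohm's law gives
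$$\phi(y_1)=\rho J_1+\sum_{i=1}^TJ_i,$$
$$\rho(J_{i+1}-J_i)=\rho(J_i-J_{i-1})+s(I+J_i)+J_i\qquad(1\le i<T).$$

By the first equation some $J_i$ is positive. From the first such index onwards, the second equation gives inductively $J_{i+1}\ge\frac65J_i$. Thus $J_T>0$ and $J_i\le(5/6)^{T-i}J_T$ for all $i$. Since $\rho(5/6)^{T-1}\le1$, we get $TsI\le\phi(y_1)\le7J_T$.

So each stage multiplies the spine current by at least $Ts/7=\Omega(n/\log^2n)$. Lemma 4, with $k$ copies of the gadget and $t=\lfloor n/4\rfloor$, gives the lower bound.

## 3. Setup for the upper bounds

For $z\neq b$, let $\operatorname{esc}(z)$ be the probability that the walk from $z$ hits $b$ before returning to $z$. The expected number of visits to $z$ before $\tau_b$ is at most $1/\operatorname{esc}(z)$, so
$$\mathbb E_a\tau_b\le\sum_{z\ne b}\frac1{\operatorname{esc}(z)}.\tag{1}$$

Fix $z$. Put $R=d(z)$, $Z=X\cup\{z\}$ and $L_r=\{v:d(v)=r\}$, and define
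$$h(v)=\mathbb P_v(\tau_b<\tau_z),\qquad m_r=\min_{d(v)\le r}h(v),\qquad\delta_r=m_{r-1}-m_r .$$
The function $h$ is harmonic outside $Z\cup\{b\}$, and $h(x)=h(f(x))$ for $x\in X\setminus\{z\}$. From any vertex the walk follows a shortest path to $b$ with positive probability. Hence $1=m_0\ge\dots\ge m_{R-1}>0=m_R$. Also
$$\operatorname{esc}(z)\ge m_{R-1}\,\mathbb P_z(\text{the first step is into }L_{R-1}).\tag{2}$$

Let $B_r=\{v\in L_r:h(v)<m_{r-1}\}$ for $r\ge1$, and let $B_0=\varnothing$. An excited vertex $x\ne z$ in $L_r$ has $h(x)=h(f(x))\ge m_{r-1}$. This gives the key observation:

> For $1\le r<R$, the set $B_r$ is disjoint from $Z$, so $h$ is harmonic on $B_r$.

We have $B_r\neq\varnothing$ exactly when $\delta_r>0$. In that case fix $v_r\in B_r$ with $h(v_r)=m_r$. It has a neighbour in $L_{r-1}$, where $h$ is larger by at least $\delta_r$.

## 4. The upper bound in Theorem 1

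Put $\lambda=(27/5)^{1/9}$. Truncated to five decimals, $\lambda,\lambda^2,\dots,\lambda^8$ are
$$1.20608,\ 1.45463,\ 1.75441,\ 2.11596,\ 2.55202,\ 3.07795,\ 3.71227,\ 4.47730 .$$

### 4.1 Inequalities between layers

For disjoint vertex sets $S,S'$, let $\operatorname{fl}(S,S')$ be the sum of $h(u)-h(v)$ over edges $uv$ with $u\in S$ and $v\in S'$. Define
$$K_r=\sum_{v\in B_r}(m_{r-1}-h(v)),\qquad J_r=\operatorname{fl}(L_{r-1},B_r),\qquad\sigma_r=\sum_{v\in B_r}(h(v)-m_r),$$
$$\beta_r=|B_r|,\qquad\xi_r=|L_{r+1}\setminus B_{r+1}|,\qquad n_r=\beta_r+\xi_r .$$
Every vertex of $B_r$ has a neighbour in $L_{r-1}$, so $\delta_r\le K_r\le J_r$.

Let $1\le r<R$ with $B_r\ne\varnothing$. Every neighbour of $v_r$ with a smaller value of $h$ lies in $B_{r+1}$. Harmonicity at $v_r$ therefore gives
$$\delta_r\le\operatorname{fl}(L_{r-1},\{v_r\})\le K_{r+1}.\tag{3}$$
In particular $B_{r+1}\neq\varnothing$. Since $\sigma_r\le(\beta_r-1)\delta_r$ and $K_r=\beta_r\delta_r-\sigma_r$, we get
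$$0\le\sigma_r\le(\beta_r-1)K_{r+1},\qquad K_r\le\beta_rK_{r+1}-\sigma_r.\tag{4}$$

Now sum the harmonicity equations over $B_r$. We have $\operatorname{fl}(L_r\setminus B_r,B_r)\ge0$, and $h\ge m_r$ on $L_{r+1}\setminus B_{r+1}$. Hence
$$J_r\le\operatorname{fl}(B_r,L_{r+1})\le J_{r+1}+\xi_r\sigma_r.\tag{5}$$

### 4.2 One step

Let
$$W(K,J)=\min\Big\{\frac{2K+J}3,\ \frac{11K+3J}{12}\Big\},\qquad W_r=W(K_r,J_r).$$
Suppose $0\le K\le J$. Then $K\le(3K+J)/4\le W(K,J)\le(2K+J)/3\le J$. So for $\alpha,\alpha'\ge0$,
$$\begin{aligned}\alpha K+\alpha'J&\ge(\alpha+\alpha')W(K,J)&&\text{if }\alpha\le2\alpha',\\ \alpha K+\alpha'J&\le(\alpha+\alpha')W(K,J)&&\text{if }\alpha\ge3\alpha'.\end{aligned}\tag{6}$$

Define $g(1,\xi)=1$ and $g(2,1)=5/3$. In all other cases let
$$g(\beta,\xi)=\begin{cases}\beta/W(1,\beta)&\xi=0,\\ (\xi\beta+1)/(\xi+1)&\xi=1,2,\\ 5(3\beta+1)/18&\xi=3,\\ (14+3\xi(\beta-1))/12&\xi\ge4.\end{cases}$$
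Thus $g(2,0)=3/2$, and $g(\beta,0)=12\beta/(3\beta+11)$ for $\beta\ge3$.

**Lemma 5.** If $1\le r<R$ and $B_r\neq\varnothing$, then $W_r\le g(\beta_r,\xi_r)W_{r+1}$.

*Proof.* Write $K,J,W$ for the values at $r+1$, and $K',J',W',\beta,\xi,\sigma$ for those at $r$. If $\beta=1$, then $\sigma=0$, so $K'\le K$ and $J'\le J$, as required.

Let $\beta\ge2$. By (4) and (5), $\xi K'+J'\le\xi\beta K+J$. We use (6) repeatedly.

- *$\xi=0$.* Here $K'\le\beta K$ and $K'\le J'\le J$. Scale so that $K=1$. If $J\le\beta$, then $W'/W\le J/W(1,J)\le\beta/W(1,\beta)$. If $J>\beta$, then $W'\le\beta+(J-\beta)/3$ and $W\ge W(1,\beta)+(J-\beta)/4$. This suffices because $g(\beta,0)\ge4/3$.
- *$(\beta,\xi)=(2,1)$.* Here $3W'\le2K'+J'\le4K+J\le5W$.
- *$\xi\in\{1,2\}$ and $\xi\beta\ge3$.* Here $(\xi+1)W'\le\xi K'+J'\le(\xi\beta+1)W$.
- *$\xi=3$.* Average the two forms defining $W'$ with weights $\frac13$ and $\frac23$. This gives $W'\le\frac5{18}(3K'+J')\le\frac5{18}(3\beta+1)W$.
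- *$\xi\ge4$.* Here $12W'\le11\beta K+3J+(3\xi-11)\sigma\le(11+3\xi(\beta-1))K+3J\le12\,g(\beta,\xi)W$. ∎

The following table gives $g(\beta,\xi)/\lambda^{\beta+\xi}$, rounded up.

| | $\beta=2$ | $3$ | $4$ | $5$ | $6$ | $7$ |
|---|---|---|---|---|---|---|
| $\xi=0$ | 1.032 | 1.026 | .987 | .905 | .807 | .708 |
| $\xi=1$ | .950 | .946 | .980 | .975 | .943 | .894 |
| $\xi=2$ | .788 | .915 | .975 | .988 | .968 | .926 |
| $\xi=3$ | .762 | .903 | .973 | .993 | .978 | .939 |
| $\xi=4$ | .704 | .854 | .931 | .957 | .947 | .913 |
| $\xi=5$ | .651 | .819 | .911 | .947 | .945 | .915 |

Outside the table the ratio is below $0.96$. This is clear for $\beta=1$. Increasing $\beta\ge7$ or $\xi\ge5$ by one multiplies $g$ by at most $6/5<\lambda$, which covers the other cases.

### 4.3 Two steps

Only two entries exceed $1$. We compensate for them using the adjacent layer.

**Lemma 6.** For $1\le r\le R-2$,
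$$W_r\le\max\{\lambda^{n_r}W_{r+1},\ \lambda^{n_r+n_{r+1}}W_{r+2}\}.$$

*Proof.* If $B_r=\varnothing$ then $W_r=0$. By Lemma 5 and the table, we may therefore assume $(\beta_r,\xi_r)=(c,0)$ with $c\in\{2,3\}$. Write $\beta,\xi,\sigma$ for the values at $r+1$, and $K,J,W$ for those at $r+2$. We show that $W_r\le\lambda^{\beta+\xi+c}W$.

If $g(\beta,\xi)\le0.96\,\lambda^{\beta+\xi}$, apply Lemma 5 twice and use $0.96\cdot1.032<1$. Two cases remain.

*Case 1: $\xi=0$ and $2\le\beta\le4$.* Then $K_r\le\beta cK$ and $K_r\le J_r\le J$. The argument for $\xi=0$ in Lemma 5 gives $W_r\le g(\beta c,0)W$. This suffices, since
$$g(4,0)=\tfrac{48}{23}<\lambda^4,\qquad g(6,0)=\tfrac{72}{29}<\lambda^5,\qquad g(8,0)<g(9,0)<g(12,0)=\tfrac{144}{47}<\lambda^6 .$$

*Case 2: $1\le\xi\le3$ and $4\le\beta\le6$.* By (4) and (5),
$$K_r\le c\beta K-c\sigma-\sigma_r,\qquad J_r\le J+\xi\sigma.\tag{7}$$
Since $\xi_r=0$, we have $L_{r+1}=B_{r+1}$. By (3), the edges at $v_{r+1}$ contribute at most $K$ to $\operatorname{fl}(B_r,L_{r+1})$. The other edges contribute at most
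$$\sum_{u\in B_r}\ \sum_{v\in B_{r+1}\setminus\{v_{r+1}\}}(h(u)-h(v))=(\beta-1)\sigma_r+c\big((\beta-1)\delta_{r+1}-\sigma\big).$$
Using (5) and $\delta_{r+1}\le K$, we obtain
$$J_r\le(1+c(\beta-1))K-c\sigma+(\beta-1)\sigma_r.\tag{8}$$

Multiply the two inequalities in (7) by $\xi(\beta-1)$ and $\beta c$ respectively, multiply (8) by $\xi$, and add. Both $\sigma$ and $\sigma_r$ cancel:
$$\xi(\beta-1)K_r+(\xi+\beta c)J_r\le\xi\big(1+c(\beta^2-1)\big)K+\beta cJ .$$
The first line of (6) applies to the left side, and the second line to the right side. So
$$\frac{W_r}W\le\frac{\xi+\xi c(\beta^2-1)+\beta c}{\beta(\xi+c)} .$$
The table gives this bound divided by $\lambda^{\beta+\xi+c}$, rounded up, for $c=2$ and $c=3$ respectively.

| | $\beta=4$ | $\beta=5$ | $\beta=6$ |
|---|---|---|---|
| $\xi=1$ | .876, .810 | .879, .815 | .854, .794 |
| $\xi=2$ | .978, .963 | **1**, .989 | .986, .977 |
| $\xi=3$ | .936, .960 | .965, .993 | .955, .986 |

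The bold entry is exact: there the bound is $108/20=\lambda^9$. It corresponds to the gadget of §2.2. ∎

### 4.4 Completion of the proof

Let $N=N(z)=|B_{R-1}|+|\{v:d(v)\ge R\}|$. We claim that
$$1/m_{R-1}\le CN^3\lambda^{n-N}.\tag{9}$$
This is trivial for $R=1$, so let $R\ge2$. By (3), $m_{R-2}\le m_{R-1}+K_R\le2Nm_{R-1}$. By (5),
$$W_{R-1}\le J_{R-1}\le N^2m_{R-2}\le2N^3m_{R-1}.$$
Apply Lemma 5 for $r=R-2$, and then Lemma 6 by downward induction. This gives
$$\delta_r\le W_r\le2\lambda^{n_r+\dots+n_{R-2}}W_{R-1}\qquad(1\le r<R).$$
The numbers $n_1,\dots,n_{R-2}$ count disjoint sets of vertices not counted by $N$, and $n_r\ge1$ when $\delta_r>0$. So, over the indices with $\delta_r>0$, the exponents are distinct integers in $[0,n-N]$. Since $1=m_{R-1}+\sum_{r<R}\delta_r$, summing a geometric series proves (9).

The vertex $z$ has a neighbour in $L_{R-1}$ and at most $N-1$ neighbours elsewhere. So (2) and (9) give $1/\operatorname{esc}(z)\le CN^4\lambda^{n-N}$.

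At most $N$ vertices $z$ have $N(z)=N$, because the one nearest to $b$ counts all of them. By (1),
$$\mathbb E_a\tau_b\le C\lambda^n\sum_{N\ge1}N^5\lambda^{-N}=O(\lambda^n).$$
This proves Theorem 1. ∎

## 5. The upper bound in Theorem 2

We keep the notation of §3. The next two lemmas are also used in §6.

**Lemma 7.** Let $1\le r<R$ and $\delta_r>0$. There is a measure $\nu_r$ of total mass $\delta_r$ on paths that start at $v_r$, stop on first reaching $Z$, and have $h$ strictly decreasing. The mass of the paths using any step $u\to v$ is at most $(h(u)-h(v))^+$.

*Proof.* For $u\notin Z\cup\{b\}$, harmonicity gives
$$\operatorname{out}(u):=\sum_{v\sim u}(h(u)-h(v))^+=\sum_{v\sim u}(h(v)-h(u))^+ .$$
Place mass $\delta_r\le\operatorname{out}(v_r)$ at $v_r$. At each $u\notin Z$, split the arriving mass among the neighbours $v$ in proportion to $(h(u)-h(v))^+$. No mass reaches $b$, since $h(v_r)<1$. By induction in decreasing order of $h$, the mass arriving at $u\notin Z$ is at most $\operatorname{out}(u)$. So the splitting is well defined and obeys the stated bound. ∎

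**Lemma 8.** Suppose $\mu_{r-1}=(1+\theta_r)\mu_r>0$ with $\theta_r\ge0$, for $r$ in a finite interval. Then for every $y\ge0$,
$$\sum_{r:\,\mu_r\ge y}(y/\mu_r)^{1/3}\min(\theta_r,1)\le5 .$$

*Proof.* We have $1-(1+\theta)^{-1/3}\ge\min(\theta,1)/5$. So each term is at most $5\big((y/\mu_r)^{1/3}-(y/\mu_{r-1})^{1/3}\big)$, and the sum telescopes. ∎

Put $D=k\Delta$ and $Q=k^{3/5}n^{2/5}$, so that $\Psi=D\log(1+Q/D)$. For $1\le r<R$ let $\gamma_r=\delta_r/m_r$. Note that $\Psi\ge\log(1+Q)\ge\frac25\log n$. So by (1) and (2) it suffices to prove
$$\log(1/m_{R-1})=\sum_{r=1}^{R-1}\log(1+\gamma_r)\le C\Psi.\tag{10}$$

**Lemma 9.** For $\gamma>0$, the number $A(\gamma)$ of indices with $\gamma_r\ge\gamma$ is at most $CQ\max(\gamma^{-3/5},\gamma^{-1/5})$.

*Proof.* Mark level $0$ and every level $d(x)\le R$ with $x\in Z$. Fix consecutive marked levels $\rho'<\rho$. Let $N$ be the size of the slab $S=L_{\rho'}\cup\dots\cup L_\rho$.

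For $r\ge1$ with $\rho'\le r<\rho$, put $\varphi_r(v)=(h(v)/m_r)^{1/3}$ if $h(v)\le m_r$, and $\varphi_r(v)=0$ otherwise. Write $\varphi_r(U)$ for the sum of $\varphi_r$ over a set $U$. Let $w_r=\varphi_r(S)$ and $\ell=\rho-r$. We first show that
$$\gamma_r\le C\big(w_r^2\ell^{-3}+N^2\ell^{-5}\big).\tag{11}$$

Assume $\delta_r>0$, and sample a path from $\nu_r/\delta_r$. Its endpoint lies in $Z$ and has $h<m_r$. So the level of the endpoint exceeds $r$, and is therefore at least $\rho$. For $r\le s<\rho$, let $Y_s$ be the decrease of $\varphi_r$ on the path's first step from $L_s$ to $L_{s+1}$. Then $\sum_sY_s\le1$.

Each of the conditions
$$\mathbb EY_s\le\frac4\ell,\qquad\varphi_r(L_s)+\varphi_r(L_{s+1})\le\frac{8w_r}\ell,\qquad|L_s|+|L_{s+1}|\le\frac{8N}\ell$$
fails for at most $\ell/4$ values of $s$. Fix $s$ satisfying all three. With probability at least $1/2$ we have $Y_s\le\varepsilon:=8/\ell$. A step $u\to v$ on which $\varphi_r$ decreases by at most $\varepsilon$ satisfies
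$$\frac{h(u)-h(v)}{m_r}=\varphi_r(u)^3-\varphi_r(v)^3\le3\varepsilon\varphi_r(u)\varphi_r(v)+\varepsilon^3 .$$
Sum over such steps from $L_s$ to $L_{s+1}$. Since $G$ is simple, Lemma 7 gives
$$\gamma_r/2\le3\varepsilon\,\varphi_r(L_s)\varphi_r(L_{s+1})+\varepsilon^3|L_s||L_{s+1}|.$$
This proves (11).

By Lemma 8, $\sum_rw_r\min(\gamma_r,1)\le5N$. Suppose that $j\ge1$ indices in $[\rho',\rho)$ have $\gamma_r\ge\gamma$. At least $j/2$ of them have $\rho-r\ge j/2$, and one of these has $w_r\le10N/(j\min(\gamma,1))$. For this index, (11) gives $\gamma\le CN^2j^{-5}\min(\gamma,1)^{-2}$. Hence
$$j\le CN^{2/5}\max(\gamma^{-3/5},\gamma^{-1/5}).$$

There are at most $k+1$ slabs, and their sizes sum to at most $2n$. By concavity, the sum of $N^{2/5}$ over the slabs is at most $2Q$. ∎

**Lemma 10.** For $0<\gamma\le1$, we have $\sum_{r:\gamma_r\ge\gamma}\log(1+\gamma_r)\le2eD\log(2e/\gamma)$.

*Proof.* List the edges $u_ix_i$ with $u_i\notin Z$, $x_i\in Z$ and $h(u_i)>h(x_i)$. There are at most $(k+1)\Delta\le2D$ of them. Considering last steps in Lemma 7, we get $\delta_r\le\sum_{i:\,h(u_i)\le m_r}h(u_i)$.

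Let $0<\alpha\le1$. If $\gamma_r\ge\gamma$ and $m_r\le t\le m_{r-1}$, then $\gamma/2\le\delta_r/m_{r-1}\le\delta_r/t$. By subadditivity of $y\mapsto y^\alpha$,
$$(\gamma/2)^\alpha\le\sum_{i:\,h(u_i)\le t}(h(u_i)/t)^\alpha .$$
Integrate against $dt/t$ over all these intervals. Each $i$ contributes at most $1/\alpha$, so the sum in the lemma is at most $(2/\gamma)^\alpha\,2D/\alpha$. Take $\alpha=1/\log(2e/\gamma)$. ∎

We now prove (10). If $D\ge Q$, Lemma 9 gives
$$\sum_r\log(1+\gamma_r)=\int_0^\infty\frac{A(t)}{1+t}\,dt\le CQ\le C\Psi .$$
If $D<Q$, take $\gamma=(D/Q)^{5/2}$. By Lemma 9, the indices with $\gamma_r<\gamma$ contribute at most $\int_0^\gamma A(t)\,dt\le CQ\gamma^{2/5}=CD$. By Lemma 10, the others contribute at most $CD(1+\log(Q/D))$. Both bounds are $O(\Psi)$. This proves Theorem 2. ∎

## 6. The upper bound in Theorem 3

Constants may now depend on $k$ and $\Delta$, and $n$ is large. Put $\Lambda=n/\log^2n$.

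The walk visits at most $k$ excited vertices in succession. So, up to constants, it suffices to count visits to unexcited vertices $z$. Fix such a $z\neq b$, and let
$$I=\sum_{y\sim z}h(y)=\deg(z)\operatorname{esc}(z).$$
We will prove that
$$\delta_r\le C\Lambda^{k(\Delta-1)}I\qquad\text{for all }r\ge1.\tag{12}$$
Since $\sum_{r\le R}\delta_r=1$, this gives $1/\operatorname{esc}(z)\le Cn\Lambda^{k(\Delta-1)}$. Summing over $z$ then proves the theorem.

**Phases.** List the edges $u_ix_i$ with $u_i\notin Z$, $x_i\in X$ and $s_i:=h(u_i)-h(x_i)>0$, in nondecreasing order of $h(u_i)$. Since $h(x)=h(f(x))$ for $x\in X$, there are at most $k(\Delta-1)$ of them.

The *phase* of $r\ge1$ is the number of $i$ with $h(u_i)\le m_r$. Let $M_i$ be the maximum of $I$ and of all $\delta_r$ with $r$ of phase at most $i$.

In phase at most $i$, each path of $\nu_r$ ends at $z$ or with one of the first $i$ listed edges. Also $\delta_R=m_{R-1}\le I$, and $\delta_r=0$ for $r>R$. Hence
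$$M_i\le I+s_1+\dots+s_i.\tag{13}$$

Put $\rho_i=d(x_i)-1$, $r_i=\max\{r\ge0:m_r\ge h(u_i)\}$ and $\ell_i=\rho_i-r_i$. Then $m_{\rho_i}\le h(x_i)<h(u_i)\le m_{r_i}$, so $1\le\ell_i\le n$. Every $r>r_i$ has phase less than $i$. Therefore
$$s_i\le m_{r_i}-m_{\rho_i}\le\ell_iM_{i-1}.\tag{14}$$

Inequalities (13) and (14) already give a polynomial bound. To obtain (12), we show by induction that $M_i\le C\Lambda^iI$. We have $M_0=I$.

**Induction step.** Let $i\ge1$ and $S=I+s_1+\dots+s_{i-1}$. By (14) and the induction hypothesis,
$$M_{i-1}+S\le C\Lambda^{i-1}I\log^2n.\tag{15}$$
If $\ell_i\le960\Delta\Lambda$, then (13), (14), (15) and the induction hypothesis give $M_i\le C\Lambda^iI$. So assume $\ell_i>960\Delta\Lambda$.

We need only bound $\delta_r$ for $r$ of phase exactly $i$. These indices, if there are any, form an interval with largest element $r_i<R$. Put
$$\mu_r=m_r-m_{\rho_i}+nS,\qquad\theta_r=\delta_r/\mu_r,$$
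so that $\mu_{r-1}=(1+\theta_r)\mu_r$. For $m_{\rho_i}\le h(v)\le m_r$ define
$$\psi_r(v)=\Big(\frac{h(v)-m_{\rho_i}+nS}{\mu_r}\Big)^{1/3},$$
and let $\psi_r(v)=0$ otherwise. Let $w_r=\sum_v\psi_r(v)\le n$.

Call $r$ *steep* if $\theta_r>2/n$. Then $\delta_r>2S$, so paths of $\nu_r$-mass at least $\delta_r/2$ end with the edge $u_ix_i$. These paths stay in the set $\{m_{\rho_i}\le h\le m_r\}$. Each has at least $\ell:=\rho_i-r\ge\ell_i$ steps. On at least $\ell/2$ of its steps, $\psi_r$ decreases by at most $2/\ell$. Such a step $u\to v$ has
$$h(u)-h(v)=\mu_r\big(\psi_r(u)^3-\psi_r(v)^3\big)\le6\mu_r\psi_r(u)/\ell .$$
Summing over all such steps and using Lemma 7 gives $\delta_r\ell/4\le6\Delta\mu_rw_r/\ell$. That is,
$$\theta_r(\rho_i-r)^2\le24\Delta w_r\qquad\text{for steep }r.\tag{16}$$
In particular, every $r$ of phase $i$, steep or not, has $\theta_r\le C(\log^4n)/n\le1$.

Lemma 8 now gives $\sum_r\theta_rw_r\le5n$, where the sum is over phase $i$. By (16),
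$$\sum_{r\text{ steep}}\theta_r^2(\rho_i-r)^2\le120\Delta n.$$
The indices that are not steep contribute at most $2$ to $\sum_r\theta_r$. So the Cauchy–Schwarz inequality gives
$$\sum_r\theta_r\le2+\Big(120\Delta n\sum_{\ell\ge\ell_i}\ell^{-2}\Big)^{1/2}\le2+\Big(\frac{240\Delta n}{\ell_i}\Big)^{1/2}\le2+\tfrac12\log n .$$

By (14), $\mu_{r_i}\le n(M_{i-1}+S)$. Hence $\mu_r\le e^2n^{3/2}(M_{i-1}+S)$ throughout phase $i$. Finally, by (15),
$$\delta_r=\theta_r\mu_r\le C\sqrt n\,(\log^6n)\,\Lambda^{i-1}I\le C\Lambda^iI .$$
This completes the induction, and proves (12) and Theorem 3. ∎

## References

[1] M. Beliayeu, P. Chmel, B. Narayanan and J. Petr, *Slowdown for the geodesic-biased random walk*, Electron. Commun. Probab. 24 (2019), 1–8. arXiv:1909.05616.

[2] L. Boczkowski, U. Feige, A. Korman and Y. Rodeh, *Searching trees with permanently noisy advice: walking and query algorithms*, arXiv:1611.01403.

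[3] B. Bukh and Q. Dubroff, *Faster random walks via infrequent steering*, arXiv:2605.18712.

[4] R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016, Chapters 2 and 3.
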